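# Inverse scattering at fixed energy for 1-body Stark operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in dimension $d\ge3$ the scattering matrix of a one-body Stark Hamiltonian at a single energy determines the potential. We allow short-range potentials with Coulomb singularities, provided that they are analytic in the field direction up to an error of order $e^{-c\sqrt{x_+}}$. This is a restriction only far downstream. It suffices to know the scattering matrix for arbitrarily large asymptotic orthogonal momenta. In dimension two we construct explicit Schwartz potentials whose scattering matrix at a given energy is the identity.

## 1. Introduction and results

The stationary theory of [AIIS1, AIIS2, IS] attaches to a one-body Stark Hamiltonian a scattering matrix $S(\lambda)$ at every real energy $\lambda$. Ito and Skibsted [IS] proved that $S(\lambda)$ is a pseudodifferential operator and computed its principal symbol, which records certain integrals of the potential near infinity. In this paper we ask whether $S(\lambda)$, for one $\lambda$, determines the whole potential.

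The available uniqueness theorems for Stark Hamiltonians, see [We, Ni, AM, AT], rest on the high-velocity method of Enss–Weder [EW]. They cover wide classes of potentials, but use the scattering operator at arbitrarily large energies. We know of no earlier result at fixed energy in a nonzero field. Without a field, fixed-energy uniqueness holds for $d\geq3$ if the potential decays exponentially [No, ER, UV], or if it is given near infinity by a convergent sum of homogeneous terms [WY]. These are restrictions in all directions. We shall see that in a field a restriction is needed in one direction only.

We write points of $\mathbb R^d$ as $(x,y)\in\mathbb R\times\mathbb R^n$, $n=d-1$, and put $r=|(x,y)|$ and $x_+=\max(x,0)$. On $\mathcal H=L^2(\mathbb R^d)$ we consider
$$H_0=\tfrac12p^2-x,\qquad H=H_0+q;\qquad p=-i\nabla .$$

**Condition 1.1.** There are $\delta\in(0,1/2)$, $c,\theta\in(0,1]$, finitely many points $(x_j,y_j)$ and a splitting $q=q_1+q_2+q_3$ into real measurable functions, with $q_1$ and $q_2$ smooth in $y$, such that the following holds for all multiindices $\alpha$.

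1. $q_1$ extends holomorphically in $x$ to the strip $|\operatorname{Im}x|<\theta$, and
$$|\partial_y^\alpha q_1(x+is,y)|\le C_\alpha\langle r\rangle^{-1/2-\delta-|\alpha|}\quad\text{for }|s|<\theta .$$
2. $|\partial_y^\alpha q_2|\le C_\alpha e^{-c\sqrt{x_+}}\langle r\rangle^{-1/2-\delta-|\alpha|}$.
3. $|q_3|\le Ce^{-c\sqrt{x_+}}\langle x\rangle^{-1-\delta}\langle y\rangle^{-n-\delta}\big(1+\sum_j|(x-x_j,y-y_j)|^{-1}\big)$.

The scattering matrix $S(\lambda)$ is a unitary operator on $\Sigma=L^2(\mathbb R^n_\zeta)$, where $\zeta$ is the asymptotic orthogonal momentum; its definition is recalled in Section 4. Our main result is the following.

**Theorem 1.2.** *Let $d\ge3$, let $q$ and $\check q$ satisfy Condition 1.1, and let $S(\lambda)$ and $\check S(\lambda)$ be their scattering matrices. Suppose that for one $\lambda\in\mathbb R$ and one $\kappa\ge0$*
$$1_{\{|\zeta|>\kappa\}}\big(S(\lambda)-\check S(\lambda)\big)1_{\{|\zeta|>\kappa\}}=0 .$$
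*Then $q=\check q$ almost everywhere.*

**Remarks 1.3.**

1) Coulomb potentials are included, by the splitting $r^{-1}=r^{-1}\operatorname{erf}r+r^{-1}\operatorname{erfc}r$. Thus one energy determines the positions and charges of finitely many nuclei, together with any additional potential of type (2) or (3).

2) On a half-space $x\le R$, with $R$ arbitrary, only the short-range bounds are required. Indeed, let $v$ be real, obey the bounds in (1) for $s=0$, and extend holomorphically with these bounds to $\{\operatorname{Re}x>R,\ |\operatorname{Im}x|<\theta\}$. Let $q_1$ be the integral of $(2\pi i)^{-1}e^{-(t-x)^2}(t-x)^{-1}v(t,y)$ over the two horizontal sides of the half-strip $\{\operatorname{Re}t>R+1,\ |\operatorname{Im}t|<\theta/2\}$, positively oriented. Then $q_1$ obeys (1) in a narrower strip, and $v-q_1$ obeys (2) by Cauchy's formula.

3) A free orbit with orthogonal momentum $\zeta$ stays in $x\ge\zeta^2/2-\lambda$. The data in the theorem therefore concern particles that classically pass arbitrarily far from the origin.

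In the plane, short-range bounds alone do not give uniqueness.

**Theorem 1.4.** *Let $d=2$. For every $\lambda\in\mathbb R$ there is a real Schwartz potential $q\ne0$ with $S(\lambda)=I$.*

These potentials are given by the closed formula (7.1). They are Stark analogues of the transparent potentials of Grinevich–Novikov [GN], although the construction is different.

The next result shows that the exponent $1/2$ in $e^{-c\sqrt{x_+}}$ and the assumption $d\ge3$ are both optimal for the linearized problem. Call $q$ *invisible to first order* if the scattering matrix of $H_0+tq$ at energy $\lambda$ is $I+\mathcal O(t^2)$ as $t\to0$.

**Proposition 1.5.** *Let $\lambda\in\mathbb R$. There are real Schwartz potentials $q\neq0$, invisible to first order, of each of the following kinds.*

1. *For $d\ge2$ and any $\gamma<1/2$: $q$ is compactly supported in $y$ and $|q|\le Ce^{-|x|^\gamma}$.*
2. *For $d=2$: $q$ has compactly supported Fourier transform, and so satisfies Condition 1.1.*

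We do not know whether exactly transparent potentials exist for $d\ge3$, nor whether Theorem 1.2 holds for $d=2$.

The proof of Theorem 1.2 follows a scheme which for zero field goes back to Faddeev [Fa], Novikov [No] and Eskin–Ralston [ER]. From $S(\lambda)$ we compute a generalized amplitude depending on a real momentum $\sigma$. We continue it analytically to imaginary $\sigma$, and then let $\sigma\to-i\infty$, as in Sylvester–Uhlmann [SU]. The special feature of the Stark problem is that the resulting shift $-\sigma^2/2$ of the energy is a translation in $x$. This brings in translation analyticity in the sense of Avron–Herbst [AH], and removes the need for exponential decay in $y$. Two difficulties remain. The slow decay of $q$ makes the amplitude singular on the diagonal (Section 3). Moreover $q_1$ and $q_2+q_3$ call for incompatible methods of continuation, which we combine by passing to a $3\times3$ system (Section 5). Theorem 1.4 uses the double Moutard transformation, employed by Taimanov–Tsarev [TT] to construct regular potentials in zero field.

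After a translation in $x$ we may, and do, take $\lambda=0$. We use the bilinear pairing $(u,\psi)=\int u\psi\,dx$ and the notation $\hat q(x,k)=(2\pi)^{-n}\int e^{-ik\cdot y}q(x,y)\,dy$. For a Hilbert space $\mathcal X$ we write $L^2(\mathcal X)=L^2(\mathbb R^n_y;\mathcal X)$ and identify this space with its image under the unitary Fourier transformation. Functions of $y$ act on it by multiplication, and functions of $\zeta$ as Fourier multipliers. The Hilbert–Schmidt norm is $\|\cdot\|_{\rm HS}$. Sections 2–4 use neither analyticity nor the exponential factors in Condition 1.1, and they apply also to Schwartz potentials for $d=2$.

## 2. Airy functions and resolvent bounds

### 2.1. The one-dimensional operator

Let
$$\phi(t)=2^{1/3}\mathrm{Ai}(-2^{1/3}t)=\frac1{2\pi}\int e^{i(t\eta-\eta^3/6)}d\eta,\qquad \phi^\pm(t)=2^{1/3}(\mathrm{Bi}\pm i\mathrm{Ai})(-2^{1/3}t),$$
and put $\phi_E=\phi(\cdot+E)$. The functions $\phi_E$, $E\in\mathbb R$, are the $\delta$-normalized generalized eigenfunctions of $\frac12p_x^2-x$. Let $\Theta(t)=\frac13\operatorname{Re}(-2t)^{3/2}$, with the principal branch. The asymptotic and connection formulas for Airy functions [DLMF, §§9.2, 9.7] give
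$$
\begin{aligned}
|\phi(t)|+\langle t\rangle^{-1/2}|\phi'(t)|&\le C\langle t\rangle^{-1/4}e^{-\Theta(t)},&&t\in\mathbb C,\\
|\phi^\pm(t)|&\le C\langle t\rangle^{-1/4}e^{\Theta(t)},&&\pm\operatorname{Im}t\ge0 .
\end{aligned}\tag{2.1}
$$
Since $\Theta\ge0$ on $\mathbb R$ and $|\operatorname{Im}\sqrt{-2t}|^2=|t|+\operatorname{Re}t$, we have
$$-\Theta(t)\le|\operatorname{Im}t|\sqrt{2(\operatorname{Re}t)_+}+1\quad\text{for }|\operatorname{Im}t|\le1.\tag{2.2}$$

For $\pm\operatorname{Im}E\ge0$ the resolvent $G^\pm(E)=(\frac12p_x^2-x-E\mp i0)^{-1}$ has the kernel $\pi\phi(x_<+E)\phi^\pm(x_>+E)$, where $x_<=\min(x,x')$ and $x_>=\max(x,x')$. Thus
$$G^+(E)-G^-(E)=2\pi i\,\phi_E\otimes\phi_E,\qquad E\in\mathbb R,\tag{2.3}$$
and by (2.1)
$$|G^\pm(E;x,x')|\le C\langle x+E\rangle^{-1/4}\langle x'+E\rangle^{-1/4}\exp\Big(-\int_{x_<}^{x_>}\operatorname{Re}\sqrt{-2(s+E)}\,ds\Big).\tag{2.4}$$

### 2.2. Weights

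Put $\epsilon=\delta/2$, $P=8n/\epsilon$ and $\beta=1/(2P)$. To control the singularities we use
$$V_{\rm s}(x)=\sum_j|x-x_j|^{\beta-1}1_{\{|x-x_j|<1\}},\qquad W_{\rm s}(y)=\sum_j|y-y_j|^{-\beta}1_{\{|y-y_j|<1\}},$$
and we set
$$V_0=\langle x\rangle^{-1/2-\epsilon},\qquad V=V_0+V_{\rm s},\qquad V_1=\langle x\rangle^{-1-\epsilon}+V_{\rm s},$$
$$W=\langle y\rangle^{-\epsilon}+W_{\rm s},\qquad w=(\langle y\rangle^{-n-\delta}+W_{\rm s})^{1/2}.$$
Then $W\in L^P$, $w\in L^2$ and $w+w^2\le CW$. Moreover $|q|\le CVW$ and $|q_3|\le Ce^{-c\sqrt{x_+}}V_1w^2$.

Let $X=L^2(\mathbb R,V dx)$ and $Y=L^2(\mathbb R,V^{-1}dx)$. These spaces are dual under $(\cdot,\cdot)$. Define $X_0,Y_0$ and $X_1,Y_1$ in the same way from $V_0$ and $V_1$. Then $X\subset X_j$ and $Y_j\subset Y$ for $j=0,1$.

For $E\in\mathbb C$ the integrals of $\langle x+E\rangle^{-1/2}$ against $V$ and $V_1$ are $\mathcal O(\langle E\rangle^{-\epsilon})$ and $\mathcal O(\langle E\rangle^{-1/2})$, respectively. Hence
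$$\|\phi_E\|_X\le C\langle E\rangle^{-\epsilon/2},\qquad\|\phi_E\|_{X_1}\le C\langle E\rangle^{-1/4};\qquad E\in\mathbb R,\tag{2.5}$$
$$\|G^\pm(E)\|_{{\rm HS}(Y,X)}\le C\langle E\rangle^{-\epsilon},\qquad\|G^\pm(E)\|_{Y\to X_1}\le C\langle E\rangle^{-1/4-\epsilon/2};\qquad\pm\operatorname{Im}E\ge0.\tag{2.6}$$

### 2.3. Splitting of the potential

A dyadic decomposition in $y$ and integration by parts show that $\hat q_1(x,\cdot)$ and $\hat q_2(x,\cdot)$ are integrable functions, and that for all $\alpha$ and $\ell$
$$|\partial_k^\alpha\hat q_j(x,k)|\le C_{\alpha\ell}|k|^{1/2+\delta-n-|\alpha|}(1+|k|\langle x\rangle)^{-\ell};\qquad j=1,2 .$$
Given $\rho>0$, multiply $\hat q_1+\hat q_2$ by a smooth cutoff which is supported in $|k|<\rho$ and equals $1$ near $k=0$. This defines a potential $q^\flat$. We let $q^\sharp=q-q^\flat$. Since $q^\sharp-q_3$ decays rapidly in $(x,y)$,
$$|\hat q^\flat(x,k)|\le CV_0(x)|k|^{\epsilon-n}1_{\{|k|\le\rho\}},\qquad|q^\sharp|\le C_\rho V_1(x)w(y)^2.\tag{2.7}$$
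The same splitting applies to complex translates of $q_1$. It also applies to $q_2+q_3$, with an extra factor $e^{-c\sqrt{x_+}}$ in both bounds.

## 3. Kernels away from the diagonal

Let $\mathcal X,\mathcal Y$ be separable Hilbert spaces, and let $m(\zeta)$ be a bounded, continuous, positive function in $L^P(\mathbb R^n)$. We call a pair of operator-valued functions $Q(y):\mathcal X\to\mathcal Y$ and $g(\zeta):\mathcal Y\to\mathcal X$ *admissible* if

- $\|g(\zeta)\|_{\rm HS}\le Cm(\zeta)^2$ and $\|Q(y)\|\le CW(y)$;
- for every $\rho>0$ there is a splitting $Q=Q^\flat+Q^\sharp$ with $Q^\sharp=wUw$, $\sup_y\|U(y)\|<\infty$, and $\|\hat Q^\flat(k)\|\le C|k|^{\epsilon-n}1_{\{|k|\le\rho\}}$.

We use the standard bound [Si, Theorem 4.1], valid in any number of variables,
$$\|f(y)m(\zeta)\|\le\|f\|_{L^P}\|m\|_{L^P}.\tag{3.1}$$
It shows that $Qm$, $wm$ and $mw$ are bounded. It also shows that $Qg$ is compact on $L^2(\mathcal Y)$, since truncating $Q$ and $g$ to bounded functions of compact support gives Hilbert–Schmidt operators converging to $Qg$. If $1+Qg$ is invertible we define
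$$T=(1+Qg)^{-1}Q:\ mL^2(\mathcal X)\to L^2(\mathcal Y).$$

**Lemma 3.1.** *There is a unique norm continuous function $T(\zeta,\zeta')\in\mathcal L(\mathcal X,\mathcal Y)$ on $\{\zeta\ne\zeta'\}$ such that, in momentum space,*
$$(Tu)(\zeta)=\int T(\zeta,\zeta')u(\zeta')\,d\zeta'\quad\text{for }u\in C_{\rm c}(\mathbb R^n_\zeta;\mathcal X)\text{ and a.e. }\zeta\notin\operatorname{supp}u .$$

*Proof. Step I.* Fix $\rho>0$ and let $J=\lceil n/\epsilon\rceil$. Put
$$L=-gQ^\flat,\qquad D=\sum_{j<J}L^j,\qquad Z=gQ^\sharp D-L^J,$$
$$L'=-Q^\flat g,\qquad D'=\sum_{j<J}L'^j,\qquad Z'=D'Q^\sharp g-L'^J,$$
the sums starting at $j=0$. Then $(1+gQ)D=1+Z$ and $D'(1+Qg)=1+Z'$. Consequently $T=QD-TZ$ and $T=D'Q-Z'T$, so that $T=QD-D'QZ+Z'TZ$. Using $1+D'L'=D'+L'^J$ we obtain
$$
\begin{aligned}
T={}&(Q^\flat D+D'Q^\flat L^J)+D'Q^\sharp D+D'Q^\sharp L^J+L'^JQ^\sharp D\\
&-D'Q^\sharp gQ^\sharp D+Z'TZ .
\end{aligned}\tag{3.2}
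$$
The term in brackets moves momenta by at most $2J\rho$. It does not contribute for $|\zeta-\zeta'|>2J\rho$.

*Step II.* For $u\in\mathcal X$ let $e_{\zeta'}u=(2\pi)^{-n/2}e^{iy\cdot\zeta'}u$. In momentum space this is a point mass at $\zeta'$, and $Q^\flat$ is convolution by $\hat Q^\flat\in L^1\cap L^{p_0}$, where $1/p_0=1-\epsilon/(2n)$. Hence for $j\ge1$ the function $L^je_{\zeta'}u$ is integrable in momentum space and supported in $|\zeta-\zeta'|\le j\rho$. By Young's inequality, $Q^\flat L^{J-1}e_{\zeta'}u$ is square integrable. Since $w\in L^2$, it follows that
$$wL^je_{\zeta'}\quad(0\le j\le J)\qquad\text{and}\qquad m^{-1}L^Je_{\zeta'}\tag{3.3}$$
are bounded operators $\mathcal X\to L^2(\mathcal X)$. They are norm continuous in $\zeta'$, because translations are continuous in $L^1\cap L^{p_0}$. By taking adjoints, the same holds for $e_\zeta^*L'^jw$ and $e_\zeta^*L'^J$, as operators $L^2(\mathcal Y)\to\mathcal Y$.

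*Step III.* Write $Q^\sharp=wUw$ in (3.2), and note that
$$Z'TZ=\big(D'wU(wg)-L'^J\big)\,(Tm)\,\big((m^{-1}gw)UwD-m^{-1}L^J\big).\tag{3.4}$$
The operators $wg$, $m^{-1}gw$, $wgw$ and $Tm$ are bounded. Thus each remaining term of (3.2), placed between $e_\zeta^*$ and $e_{\zeta'}$, is a sum of products of operators from Step II and bounded operators. This gives the kernel for $|\zeta-\zeta'|>2J\rho$, and $\rho$ is arbitrary. ∎

**Remark 3.2.** For fixed $\zeta\ne\zeta'$ the proof expresses $T(\zeta,\zeta')$ by bounded multilinear operations on $(1+Qg)^{-1}$, on $m^{-2}g,\ Q/W,\ U\in L^\infty$ and on $\hat Q^\flat\in L^1\cap L^{p_0}$. If these depend continuously or holomorphically on a parameter, so does $T(\zeta,\zeta')$.

## 4. The scattering matrix and Faddeev's amplitude

### 4.1. The scattering matrix

In this section $\mathcal X=X$ and $\mathcal Y=Y$. The boundary value $R_0=(H_0-i0)^{-1}$ is the multiplier $G^+(-\zeta^2/2)$. By (2.6) and (2.7) the pair $(q,R_0)$ is admissible with $m=\langle\zeta\rangle^{-\epsilon/2}$.

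**Lemma 4.1.** *The operator $1+qR_0$ is invertible on $L^2(Y)$.*

*Proof.* We use the limiting absorption bound [AIIS1, Theorem 2.8]. It applies when $q=\mathcal O(r^{-1/2-\delta})$ at infinity, its singular part is compactly supported and $\Delta$-compact, and unique continuation holds. All of this is true here. It gives, for $s>1/4$,
$$\sup_{0<\gamma<1}\|\langle r\rangle^{-s}(H-i\gamma)^{-1}\langle r\rangle^{-s}\|<\infty.\tag{4.1}$$

By compactness it suffices to prove injectivity. Let $\psi\in L^2(Y)$, $u=R_0\psi$ and $\psi=-qu$. Since $L^2(Y)\subset H^{-1}_{\rm loc}$, we have $u\in H^1_{\rm loc}$, and Hardy's inequality gives $\psi\in L^2_{\rm loc}$. For $s=1/4+\epsilon$ the function $\langle r\rangle^sV^{-1/2}q$ is bounded outside a compact set, so $\langle r\rangle^s\psi\in\mathcal H$.

Put $u_\gamma=(H_0-i\gamma)^{-1}\psi$. As $\gamma\to0$ we have $u_\gamma-u\to0$ in $L^2(X)$ by dominated convergence, and hence in $H^2_{\rm loc}$ by ellipticity. Therefore $(H-i\gamma)u_\gamma=q(u_\gamma-u)\to0$ in $\langle r\rangle^{-s}\mathcal H$. By (4.1), $u=0$, and so $\psi=0$. ∎

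The Fourier–Airy transformation at energy zero is $(\mathcal F\psi)(\zeta)=(\phi_{-\zeta^2/2},\psi(\zeta))$, with $\psi$ in momentum space. By (2.5) it maps $L^2(Y)$ to $\Sigma$, and $\mathcal F^*$ maps $\Sigma$ to $mL^2(X)$. The scattering matrix is
$$S=I-2\pi i\,\mathcal T,\qquad\mathcal T=\mathcal F(1+qR_0)^{-1}q\mathcal F^*.\tag{4.2}$$
By abstract stationary theory [Ya, Chapter 5], this formula gives the fibres of the scattering operator for almost every energy. It is continuous in the energy. It therefore agrees at every energy with the strongly continuous scattering matrix of [AIIS2, IS] whenever the latter is defined; see [IS, Section 4].

### 4.2. Faddeev's amplitude

Fix a unit vector $\omega\in\mathbb R^n$, and let $\Gamma=\mathbb R\cup(-i\mathbb R_+)$. For $\sigma\in\Gamma$ define
$$E_\sigma(\zeta)=-\tfrac12\zeta^2-\sigma\,\omega\cdot\zeta-\tfrac12\sigma^2,\qquad g_\sigma(\zeta)=G^\pm(E_\sigma(\zeta))\quad\text{for }\pm\omega\cdot\zeta>0 .$$
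Note that $\pm\operatorname{Im}E_\sigma(\zeta)\ge0$ for $\pm\omega\cdot\zeta>0$. The pair $(q,g_\sigma)$ is admissible with $m=\langle E_\sigma\rangle^{-\epsilon/4}$.

We call $\sigma$ *regular* if $1+qg_\sigma$ is invertible. In that case we put $T_\sigma=(1+qg_\sigma)^{-1}q$ and define
$$h_\sigma(\zeta,\zeta')=\big(\phi_{E_\sigma(\zeta)},T_\sigma(\zeta,\zeta')\phi_{E_\sigma(\zeta')}\big);\qquad\zeta,\zeta'\in\omega^\perp,\quad\zeta\ne\zeta'.$$
Both energies in this formula are real. For real $\sigma$ let $\Pi_\sigma$ be the projection $1_{\{\omega\cdot\zeta<\sigma\}}$ on $\Sigma$.

**Proposition 4.2.** *There is $\sigma_0<0$ such that every real $\sigma<\sigma_0$ is regular, and $h_\sigma$ is determined by $\Pi_\sigma S\Pi_\sigma$.*

*Proof.* Let $R_\sigma=e^{i\sigma\omega\cdot y}g_\sigma e^{-i\sigma\omega\cdot y}$. By (2.3),
$$R_\sigma=R_0-2\pi i\,\mathcal F^*\Pi_\sigma\mathcal F ,$$
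and $\|\Pi_\sigma\mathcal F\|\to0$ as $\sigma\to-\infty$ by (2.5). So for $\sigma$ sufficiently negative, $1+qR_\sigma$ is invertible by Lemma 4.1, and $\Pi_\sigma S\Pi_\sigma$ is invertible on $\operatorname{Ran}\Pi_\sigma$.

Put $\mathcal T_\sigma=\mathcal F(1+qR_\sigma)^{-1}q\mathcal F^*$. The resolvent equation gives $\mathcal T_\sigma=\mathcal T+2\pi i\,\mathcal T\Pi_\sigma\mathcal T_\sigma$, whence
$$2\pi i\,\Pi_\sigma\mathcal T_\sigma\Pi_\sigma=(\Pi_\sigma S\Pi_\sigma)^{-1}-\Pi_\sigma.\tag{4.3}$$
By Lemma 3.1 the kernel of $\mathcal T_\sigma$ is continuous off the diagonal, and its value at $(\zeta+\sigma\omega,\zeta'+\sigma\omega)$ is $h_\sigma(\zeta,\zeta')$. This point lies in the closure of the region where the kernel is determined by (4.3). ∎

## 5. Analytic continuation of the amplitude

Let $\theta_0=\min(\theta/2,c/4)$ and $M>1+|\sigma_0|$, and put
$$\Omega=\{\sigma\in\mathbb C:\ \operatorname{Im}\sigma<0,\ |\sigma|<M,\ |\operatorname{Im}\sigma^2|<2\theta_0\}.$$
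This open set is connected, since it is invariant under $\sigma\mapsto t\sigma$, $0<t\le1$, and contains a half-disc centred at $0$. It contains the segment $(0,-iM)$, and its boundary contains $(-M,M)$.

**Proposition 5.1.** *Let $\zeta\ne\zeta'$ in $\omega^\perp$. There is a meromorphic function on $\Omega$ which equals $h_\sigma(\zeta,\zeta')$ at every regular $\sigma\in(0,-iM)$. Near every regular point of $(-M,M)$ it extends continuously to the real axis, with boundary values $h_\sigma(\zeta,\zeta')$.*

*Proof.* Until Step V, $\zeta$ denotes a general momentum. For $\sigma\in\Omega\cup(-M,M)$ write $E_\sigma(\zeta)=z+a$, where
$$z=-\tfrac12\zeta^2-\sigma\,\omega\cdot\zeta,\qquad a=-\tfrac12\sigma^2 .$$
Then $|a|<M^2/2$ and $|\operatorname{Im}a|<\theta_0$. The sign $\pm$ is always that of $\omega\cdot\zeta$, so that $\pm\operatorname{Im}z\ge0$.

*Step I. Splitting of the resolvent.* Let $E_1\ge2M^2$ be large. The function $\chi(E)=(1+e^{E-E_1})^{-1}$ has simple poles with residue $-1$ at $\nu_l=E_1+(2l+1)\pi i$, $l\in\mathbb Z$. Its partial fraction expansion gives
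$$\frac1{E-z}=\frac1{\chi(z)}\sum_l\frac1{(\nu_l-z)(E-\nu_l)}+\frac{\chi(E)}{\chi(z)(E-z)} .$$
For real $a$ the spectral theorem therefore yields
$$G^\pm(z+a)=N(z,a)+\frac1{\chi(z)}\int\frac{\chi(E)\,\phi_{E+a}\otimes\phi_{E+a}}{E-z\mp i0}\,dE,\tag{5.1}$$
$$N(z,a)=\frac1{\chi(z)}\sum_l\frac{G(\nu_l+a)}{\nu_l-z},$$
where $G$ is the resolvent at nonreal energies. The formula for $N$ makes sense for complex $a$ as well.

Introduce the weight $\mu(x)=\exp(-\frac c2\sqrt{x_++E_1})$. For $s\geq0$ and $t=s+\nu_l+a$ we have $|\operatorname{Im}t|\ge2$ and $|\operatorname{Re}t|\le s+2E_1$. Hence
$$\operatorname{Re}\sqrt{-2t}\ge\frac{|\operatorname{Im}t|}{\sqrt{2|t|}}\ge\frac1{\sqrt{2(s+E_1)}}\ge\Big|\frac{\mu'(s)}{\mu(s)}\Big| .$$
By (2.4), the Hilbert–Schmidt norm of $G(\nu_l+a):\mu^jY\to\mu^jX$ is thus at most $C|\nu_l|^{-\epsilon}$ for $j=0,\pm1$.

Next, $\operatorname{Re}z\le M^2-\zeta^2/4$ and $|z|\le\zeta^2+E_1$. It follows that $|\chi(z)^{-1}|\le2$ and $9|\nu_l-z|\ge|\nu_l|+\zeta^2$. Summing over $l$ we obtain
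$$\|N(z,a)\|_{{\rm HS}(\mu^jY,\,\mu^jX)}\le C(E_1+\zeta^2)^{-\epsilon};\qquad j=0,\pm1,\tag{5.2}$$
with $C$ independent of $E_1$. Since $|q_1|\le CV$, we can fix $E_1$ so large that
$$\|q_1N\|\le\tfrac12\quad\text{on }L^2(\mu^{-1}Y).\tag{5.3}$$
From now on constants may depend on $M$ and $E_1$.

*Step II. The system.* Put
$$\mathcal X=X_0\oplus\mu^{-1}X\oplus\mu X,\qquad\mathcal Y=Y_0\oplus\mu^{-1}Y\oplus\mu Y,$$
$$\Phi_E=(\phi_E,\phi_{E+a},0),\qquad\Psi_E=(\phi_E,0,\phi_{E+a});\qquad E\in\mathbb R .$$
We regard $\Phi_E$ as an element of $\mathcal X$ and $\Psi_E$ as a functional on $\mathcal Y$. Define
$$\tilde Q=\begin{pmatrix}q_1(x-a,y)&0&0\\0&q_1&0\\0&q_2+q_3&q\end{pmatrix},$$
$$\tilde g=\operatorname{diag}\big(N(z,0),N(z,a),N(z,a)\big)+\frac1{\chi(z)}\int\frac{\chi(E)\,\Phi_E\otimes\Psi_E}{E-z\mp i0}\,dE .$$
The first component is translated by $a$, and the other two carry exponential weights.

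*Step III. Admissibility and holomorphy.* Since $e^{-c\sqrt{x_+}}\le C\mu^2$, the entry $q_2+q_3$ maps $\mu^{-1}X$ to $\mu Y$. By Subsection 2.3, applied to each entry, $\tilde Q$ has the properties required in Section 3. The associated functions $\tilde Q/W$, $U$ and $\hat Q^\flat$ are holomorphic in $a$ in the norms of Remark 3.2, by Cauchy's estimates.

Now let $|E-E'|\le1$. By (2.1), (2.2) and $\sqrt2\,\theta_0\le c/2$,
$$\mu|\phi_{E+a}|\le C\langle x+E\rangle^{-1/4}e^{\sqrt{E_+}},$$
$$\mu|\phi_{E+a}-\phi_{E'+a}|\le C|E-E'|^{\epsilon/2}\langle x+E\rangle^{-1/4+\epsilon/4}e^{\sqrt{E_+}} .$$
The second bound interpolates between the bounds on $\phi$ and $\phi'$. The same estimates hold for $\phi_E$ without the factor $\mu$. Since $\chi(E)\le Ce^{-E_+}$, the density $B(E)=\chi(E)\Phi_E\otimes\Psi_E$ obeys
$$\|B(E)\|_{\rm HS}\le C\langle E\rangle^{-\epsilon},\qquad\|B(E)-B(E')\|_{\rm HS}\le C|E-E'|^{\epsilon/2}\langle E\rangle^{-\epsilon/2},$$
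and it is holomorphic in $a$. By the Plemelj–Privalov theorem its Cauchy integral is jointly continuous in $(z,a)$ for $\pm\operatorname{Im}z\ge0$. It is holomorphic for $\pm\operatorname{Im}z>0$, and it is $\mathcal O(\langle\operatorname{Re}z\rangle^{-\epsilon/2})$. Together with (5.2) this gives
$$\|\tilde g(\zeta)\|_{\rm HS}\le C\langle\zeta\rangle^{-\epsilon}.$$

So $(\tilde Q,\tilde g)$ is admissible with $m=\langle\zeta\rangle^{-\epsilon/4}$. Moreover $m^{-2}\tilde g\to0$ as $|\zeta|\to\infty$, uniformly in $\sigma$. Hence $\sigma\mapsto m^{-2}\tilde g\in L^\infty$ is holomorphic in $\Omega$ and continuous up to $(-M,M)$. The same is then true of the compact operator $\tilde Q\tilde g$.

*Step IV. Comparison for real $a$.* Let $\sigma\in\Gamma$ be regular, with $|\sigma|<M$. Then $a$ is real. Let $(\tau_au)(x)=u(x-a)$, and define bounded maps $\jmath:X\to\mathcal X$ and $\jmath':\mathcal Y\to Y$ by
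$$\jmath u=(\tau_au,u,0),\qquad\jmath'(\psi_1,\psi_2,\psi_3)=\tau_a^{-1}\psi_1+\psi_3 .$$
Suppose that $u\in mL^2(X)$ and that $\tilde\psi\in L^2(\mathcal Y)$ solves $(1+\tilde Q\tilde g)\tilde\psi=\tilde Q\jmath u$. Write $\tilde\psi=(\tau_a\psi_1,\psi_2,\psi_3)$, $\psi=\psi_1+\psi_3=\jmath'\tilde\psi$ and $N=N(z,a)$.

We have $\tau_aN\tau_a^{-1}=N(z,0)$ and $\tau_a\phi_{E+a}=\phi_E$. By (5.1), with $v=u-(g_\sigma-N)\psi$, the three equations therefore read
$$\psi_1=q_1(v-N\psi_1),\qquad\psi_2=q_1(v-N\psi_2),\qquad\psi_3=(q_2+q_3)(v-N\psi_2)-qN\psi_3 .$$
The first two and (5.3) give $\psi_1=\psi_2$. Adding the first and the third then gives
$$\psi=q(v-N\psi)=q(u-g_\sigma\psi),\qquad\text{that is,}\qquad\psi=T_\sigma u .$$

If $u=0$, then $\psi=0$ and $v=0$. By (5.3) we get $\psi_1=\psi_2=0$, and so $\psi_3=0$. Thus $1+\tilde Q\tilde g$ is injective, hence invertible. With $\tilde T=(1+\tilde Q\tilde g)^{-1}\tilde Q$ we have shown that
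$$T_\sigma=\jmath'\tilde T\jmath.\tag{5.4}$$

*Step V.* By Proposition 4.2 and Step IV, $1+\tilde Q\tilde g$ is invertible at some point of $(-M,M)$, and hence at nearby points of $\Omega$. By the analytic Fredholm theorem its inverse is meromorphic in $\Omega$. For the given $\zeta,\zeta'\in\omega^\perp$ consider
$$\sigma\mapsto\big(\Psi_{-\zeta^2/2},\tilde T(\zeta,\zeta')\Phi_{-\zeta'^2/2}\big).$$
By Remark 3.2 this function is meromorphic in $\Omega$ and continuous up to the real axis near regular points. For real $a$ we have $\Phi_E=\jmath\phi_{E+a}$ and $(\Psi_E,\cdot)=(\phi_{E+a},\jmath'\,\cdot)$. So by (5.4) it equals $h_\sigma(\zeta,\zeta')$ at the regular points of $\Gamma$. ∎

## 6. Large imaginary momenta and reconstruction of the potential

Fix $k\in\omega^\perp\setminus\{0\}$ and $b\in\mathbb R\setminus\{0\}$. For large $\eta>0$ put
$$\eta'=\eta+b,\qquad s=\frac{\eta'^2-\eta^2}{2k^2},\qquad\zeta=(s+\tfrac12)k,\qquad\zeta'=(s-\tfrac12)k,\qquad\tau=(\eta^2+\zeta^2)^{1/2}.$$
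Then $\zeta-\zeta'=k$, and $\tau$ is comparable to $\eta$. For $\sigma=-i\tau$ we have
$$E:=E_\sigma(\zeta)=\eta^2/2,\qquad E':=E_\sigma(\zeta')=\eta'^2/2 .$$
Note that $|\hat q(\cdot,k)|\le CV_1\in L^1$, by (2.7) with $\rho<|k|$.

**Proposition 6.1.** *The point $-i\tau$ is regular for all large $\tau$. As $\eta\to\infty$,*
$$\pi\eta\,h_{-i\tau}(\zeta,\zeta')=\int\hat q(x,k)\cos\Big(bx+\frac{\eta'^3-\eta^3}3\Big)dx+o(1).\tag{6.1}$$

*Proof. Step I.* Write $g=g_{-i\tau}$, $T=T_{-i\tau}$ and $m=\langle E_{-i\tau}\rangle^{-\epsilon/4}$. The imaginary part of $E_{-i\tau}$ shows that $m$ is bounded by the function $\langle\tau\,\omega\cdot\zeta\rangle^{-\epsilon/4}$ of the single variable $\omega\cdot\zeta$. Likewise $W$ is bounded by a function of $\omega\cdot y$ belonging to $L^P(\mathbb R)$. Applying (3.1) in this one variable gives $\|Wm\|=\mathcal O(\tau^{-1/P})$. Therefore $\|qg\|\to0$, so $-i\tau$ is regular for large $\tau$, and
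$$\|Tm\|+\|wg\|+\|m^{-1}gw\|+\|wgw\|\to0.\tag{6.2}$$

*Step II.* We use (3.2) with a fixed $\rho$ such that $2J\rho<\min(1,|k|)$. Within distance $1$ of $\zeta$ or $\zeta'$ we have $\operatorname{Re}E_{-i\tau}\ge\eta^2/4$. There, by (2.6), the norms of $g:Y\to X$ and $g:Y\to X_1$ are $\mathcal O(\tau^{-2\epsilon})$ and $\mathcal O(\tau^{-1/2-\epsilon})$, respectively. By the support property in Step II of Lemma 3.1, only these values of $g$ enter in (3.3). Using also (2.5), we obtain
$$
\begin{aligned}
\|we_{\zeta'}\phi_{E'}\|_{L^2(X_1)}&=\mathcal O(\tau^{-1/2}),\\
\|wL^je_{\zeta'}\phi_{E'}\|_{L^2(X_1)}&=\mathcal O(\tau^{-1/2-2\epsilon}),\qquad1\le j\le J,\\
\|m^{-1}L^Je_{\zeta'}\phi_{E'}\|_{L^2(X)}&=\mathcal O(\tau^{-2\epsilon(J-1)})=\mathcal O(\tau^{-1}).
\end{aligned}
$$
The transposed factors, which contain $\phi_E$, obey the same bounds. By (2.7), $U=q^\sharp/w^2$ is bounded from $X_1$ to $Y_1$.

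Consequently, in the three terms of (3.2) which contain a single $Q^\sharp$, every product with a factor $L$ or $L'$ contributes $\mathcal O(\tau^{-1-2\epsilon})$. The last two terms of (3.2) contribute $o(\tau^{-1})$, by (3.4) and (6.2). Since $\hat q^\sharp(\cdot,k)=\hat q(\cdot,k)$, we conclude that
$$h_{-i\tau}(\zeta,\zeta')=\int\hat q(x,k)\phi_E(x)\phi_{E'}(x)\,dx+o(\tau^{-1}).$$

*Step III.* By (2.1), the part of this integral with $|x|>R$ is at most $CR^{-\epsilon/2}\tau^{-1}$. For $|x|\le R$, uniformly,
$$\phi_E(x)=\sqrt{2/(\pi\eta)}\,\big(\sin(\eta^3/3+\eta x+\pi/4)+o(1)\big),$$
and similarly for $\phi_{E'}$. The product of the two sines is half the cosine in (6.1) plus a term of frequency $\eta+\eta'$. The latter contributes $o(1)$ by the Riemann–Lebesgue lemma. Letting $R\to\infty$ proves (6.1). ∎

*Proof of Theorem 1.2.* Choose the constants and the singular points in Condition 1.1 in common for $q$ and $\check q$. Fix $\omega$, and let $\check h_\sigma$ be the amplitude of $\check q$. By Proposition 4.2 we have $h_\sigma=\check h_\sigma$ for all sufficiently negative real $\sigma<-\kappa$.

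Fix $\zeta\ne\zeta'$ in $\omega^\perp$ and apply Proposition 5.1, with $M$ large, to both potentials. The difference of the two meromorphic functions has zero boundary values on a real interval. By Schwarz reflection and the connectedness of $\Omega$ it vanishes identically. As $M$ is arbitrary, $h_{-i\tau}=\check h_{-i\tau}$ whenever $-i\tau$ is regular for both potentials.

Now use (6.1). Since $b\neq0$, the phase $(\eta'^3-\eta^3)/3$ is a continuous function of $\eta$ whose modulus tends to infinity. So there are sequences $\eta\to\infty$ along which it equals $0$, respectively $\pi/2$, modulo $2\pi$. It follows that the integrable function $\hat q(\cdot,k)-\hat{\check q}(\cdot,k)$ has vanishing cosine and sine transforms, and hence is zero.

Because $n\ge2$, every $k\ne0$ is orthogonal to some $\omega$. The partial Fourier transforms of $q$ and $\check q$ are locally integrable functions, so they coincide, and $q=\check q$. ∎

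The proof is a reconstruction procedure: compute $h_\sigma$ from (4.3), continue it in $\sigma$, and take the limit (6.1).

## 7. Transparent potentials in dimension two

In this section $d=2$, and we prove Theorem 1.4. Choose nonzero, real, even functions $\xi_1,\xi_2\in C_{\rm c}^\infty(\mathbb R)$, supported in $|\zeta|<1$ and in $|\zeta|>4$, respectively. Then $u_j=\mathcal F^*\xi_j$ are real solutions of $H_0u=0$. We shall show that, if $\xi_1$ is multiplied by a sufficiently small constant, then
$$q=-\Delta\log\Big(1+\int_{-\infty}^x\big(u_1\partial_yu_2-u_2\partial_yu_1\big)(s,y)\,ds\Big)\tag{7.1}$$
has the required properties. Let also $u_0=\mathcal F^*\xi_0$, with $\xi_0\in C_{\rm c}^\infty(\mathbb R)$ arbitrary.

*Step I. Localization.* All derivatives of the $u_j$ are polynomially bounded. Below, "rapidly decaying" refers to a function together with all its derivatives. Consider the nested regions $\mathcal P_l=\{y^2<2l^2x\}$, $l=2,3$.

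Each $u_j$ is an oscillatory integral with phase $y\zeta-\eta^3/6+(x-\zeta^2/2)\eta$. The stationary points satisfy $2x=\eta^2+\zeta^2$ and $y=\eta\zeta$. By non-stationary phase, as in [IS, Subsection 2.1], $u_1$ is rapidly decaying outside $\mathcal P_2$, and $u_2$ is rapidly decaying in $\mathcal P_3$.

For two solutions $u,v$ of $H_0u=0$ we have $\operatorname{div}(u\nabla v-v\nabla u)=0$. So there is a function $\{u,v\}$, unique up to a constant, with
$$\nabla\{u,v\}=(u\partial_yv-v\partial_yu,\ v\partial_xu-u\partial_xv).$$
If this gradient is rapidly decaying in $\mathcal P_3$, we can choose the constant so that $\{u,v\}$ is rapidly decaying there. To see this, integrate along horizontal half-lines to $x=+\infty$; the limit is independent of $y$. The same holds for the complement of $\mathcal P_2$, by integrating to $x=-\infty$. Here one uses that the half-line from a distant point $(x,y)\notin\mathcal P_2$ stays at distance at least $r^{1/2}$ from the origin.

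We may therefore choose $A_1=\{u_2,u_0\}$ rapidly decaying in $\mathcal P_3$, and $A_2=\{u_0,u_1\}$ rapidly decaying outside $\mathcal P_2$. Then $u_1A_1$ and $u_2A_2$ are Schwartz functions.

The gradient of $\{u_1,u_2\}$ is rapidly decaying in both regions, and their intersection is unbounded. So the two choices of constant agree, and $\{u_1,u_2\}$ is a Schwartz function, equal to the integral in (7.1). After scaling $\xi_1$ we have $A_0:=1+\{u_1,u_2\}\ge1/2$. Thus $q=-\Delta\log A_0$ is a real Schwartz function.

If $q$ were zero, then $A_0=1$ and $u_1\nabla u_2=u_2\nabla u_1$. The real analytic functions $u_1,u_2$ would then be proportional, contrary to the choice of $\xi_1,\xi_2$. So $q\ne0$.

*Step II. The Moutard identity.* Put $B=u_0A_0+u_1A_1+u_2A_2$. Let $[u,v]=\partial_xu\,\partial_yv-\partial_yu\,\partial_xv$ and
$$\Lambda=u_0[u_1,u_2]+u_1[u_2,u_0]+u_2[u_0,u_1].$$
The definition of $\{\cdot,\cdot\}$ gives $\sum_ju_j\nabla A_j=0$, so that $\nabla B=\sum_jA_j\nabla u_j$. It also gives
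$$\Delta B+2xB=-2\Lambda,\qquad\Delta A_0=2[u_1,u_2],\qquad\nabla B\cdot\nabla A_0=B[u_1,u_2]-A_0\Lambda .$$
Hence $v=B/A_0$ satisfies
$$-2A_0^2\,Hv=A_0(\Delta B+2xB)-2\nabla B\cdot\nabla A_0+B\Delta A_0=0 .$$

*Step III.* By Step I, $\varphi=v-u_0$ is a Schwartz function. By Step II, $H_0\varphi=-qv$. Therefore $\mathcal F(qv)=0$ and $\varphi=-R_0qv$. The last identity says that $(1+qR_0)qv=qu_0$. By (4.2) we obtain $\mathcal T\xi_0=\mathcal F(qv)=0$. Since $\xi_0$ was arbitrary, $S=I$. ∎

## Appendix A. Proof of Proposition 1.5

By (4.2), $q$ is invisible to first order if the kernel
$$\int\hat q(x,\zeta-\zeta')\phi_E(x)\phi_{E'}(x)\,dx;\qquad E=-\zeta^2/2,\quad E'=-\zeta'^2/2,$$
vanishes. For a Schwartz function $v$ let $\tilde v(b)=\int e^{ibx}v(x)\,dx$. Inserting the Fourier integral for $\phi$ twice gives the oscillatory integral
$$\int v\phi_E\phi_{E'}\,dx=\frac1{4\pi^2}\iint\tilde v(b)\,e^{i\left(b(E+E'-s^2)/2+s(E-E')-b^3/24\right)}\,db\,ds.\tag{A.1}$$

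(1) Choose $\gamma<\gamma'<1/2$. Take a nonzero real Gevrey function $f$, supported in $(0,1)$, such that $|\tilde f(b)|\le Ce^{-|b|^{2\gamma'}}$ for $|\operatorname{Im}b|\le1$. Put
$$v(x)=2\int f(t)\,\mathrm{Ai}(-2(x+t))\,dt,\qquad\text{so that}\qquad\tilde v(b)=e^{ib^3/24}\tilde f(-b).$$
Then $v$ is a nonzero real Schwartz function. The $b$-integral in (A.1) is a multiple of $f((E+E'-s^2)/2)$, which vanishes for $E,E'\le0$. So $q=v(x)\chi_0(y)$ is invisible to first order for any real $\chi_0\in C_{\rm c}^\infty(\mathbb R^n)$.

As $x\to-\infty$, $v$ decays faster than exponentially. For large $x>0$, move the part $|b|\le\sqrt x$ of the contour in $v(x)=(2\pi)^{-1}\int e^{-ibx}\tilde v(b)\,db$ to $\operatorname{Im}b=-1$. On this segment and on the two vertical segments joining it to the real axis,
$$|e^{-ibx+ib^3/24}|\le e^{-7x|\operatorname{Im}b|/8}.$$
Together with the bound on $\tilde f$, this gives $|v(x)|\le Ce^{-x^\gamma}$.

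(2) Let $d=2$. Suppose that $\tilde q(b,k)=\int e^{ibx}\hat q(x,k)\,dx$ is smooth and compactly supported in $\{bk\ne0\}$. Write $\zeta=\ell+k/2$ and $\zeta'=\ell-k/2$. Doing the Gaussian $s$-integral in (A.1), we find that the kernel is a constant multiple of
$$\int B(b,k)\,e^{-i\ell^2(b-k^2/b)/2}\,\frac{db}{|b|},\qquad B=|b|^{1/2}e^{-i(\frac\pi4\operatorname{sgn}b+bk^2/8+b^3/24)}\,\tilde q .$$
The involution $b\mapsto-k^2/b$ preserves both $b-k^2/b$ and $db/|b|$. So the kernel vanishes if $B$ is odd under this involution. The potential is real if $B(-b,-k)=\overline{B(b,k)}$. A bump function near $(2,1)$, extended by these two commuting symmetries, meets both requirements. ∎
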